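\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\p}{\partial}
\newcommand{\Bbar}{\overline{\mathcal{B}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An elementary construction of ghost circles\\ in lattice Aubry-Mather theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotone variational recurrence relation on $\Z^d$, such as the Frenkel-Kontorova equation, has action-minimizing solutions of every rotation vector. They give rise to Aubry-Mather sets, which are ordered but need not be connected. Mramor and Rink proved that these sets lie on ghost circles, that is, on ordered curves of configurations that are invariant under integer shifts and under the gradient flow of the action.

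We give a short proof of this theorem. Every gap of a closed, ordered, invariant set contains a further monotone orbit of the flow, so a maximal such set has no gaps. The argument is the same for rational and irrational rotation vectors. It uses no Morse theory, fixed point theorem, Harnack inequality or limit of periodic circles, and it produces a ghost circle through any prescribed ordered, shift-invariant family of solutions.

The compactness theorem for ghost circles is not needed in this approach. We give a separate short proof of it.
\end{abstract}

\section{Introduction and outline}\label{intro}

The model problem of lattice Aubry-Mather theory is the Frenkel-Kontorova equation
\[
V'(x_i)-\frac{1}{2d}\sum_{\|k-i\|=1}(x_k-x_i)=0\qquad (i\in\Z^d).
\]
The unknown is a configuration $x:\Z^d\to\R$, the function $V$ is smooth with period one, and $\|i\|:=|i_1|+\dots+|i_d|$. The left hand side is the derivative with respect to $x_i$ of the formal action
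\[
W(x)=\sum_{j\in\Z^d}S_j(x),\qquad S_j(x)=V(x_j)+\frac{1}{8d}\sum_{\|k-j\|=1}(x_k-x_j)^2 .
\]
We consider general actions of this kind, with local potentials $S_j$ that have finite range, are invariant under integer shifts and couple the sites attractively. The exact hypotheses are listed in Section \ref{setup}.

For every $\omega\in\R^d$, the equation $\nabla W(x)=0$ has a minimizing solution that stays within bounded distance of $i\mapsto\langle\omega,i\rangle$ and crosses none of its integer translates \cite{Blank,KLR}. The closure of the set of these translates contains an Aubry-Mather set, which may well have gaps. A \emph{ghost circle} closes the gaps with orbits of the gradient flow
\[
\frac{dx}{dt}=-\nabla W(x).
\]
It is an ordered curve of configurations, invariant under this flow and under the shifts. The main theorem of Mramor and Rink \cite[Theorems 9.3 and 9.4]{MR} says that for all local potentials and every $\omega$ there is a ghost circle that has all the periods compatible with $\omega$ and contains an Aubry-Mather set of rotation vector $\omega$.

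Ghost circles are due to Gol\'e \cite{Gole92,Gole01}, who constructed them for twist maps; see also Angenent \cite{Angenent}. The proof in \cite{MR} extends his scheme to lattices. For rational $\omega$, the potentials are perturbed until the periodic action is a Morse function, and a maximal skeleton of local minima is joined up by the unstable manifolds of mountain pass points. A compactness theorem, derived from a parabolic Harnack inequality, then removes the perturbation and reaches the irrational $\omega$. For $d=1$ there is a shorter route to invariant ordered circles, due to Qin \cite{Qin}; see also \cite{QW} and \cite[Section 4]{RS}. One parametrizes the periodic ordered curves so that they form a compact convex set, applies Schauder's theorem to the reparametrized time map, and passes to a Hausdorff limit when the rotation number is irrational.

Both routes construct periodic circles first and then take a limit of circles. The proof given here works with single orbits at the given rotation vector. By Zorn's lemma, the Aubry-Mather set lies in a maximal ordered set that is invariant under the shifts and the flow. Suppose that this set has a gap $[x,y]$. By the intermediate value theorem, some orbit $u(t)$ other than $x$ and $y$ stays in the gap for all time. Since the flow is a gradient flow, either there is a third stationary point in the gap, or $u(t)$ emanates from an endpoint, say $x$. In the latter case the configurations $\sup_{t\le -n}u(t)$ are close to $x$ and move upward under the flow, and this yields an increasing orbit in the gap. In both cases the maximal set can be enlarged. So it has no gaps, and it is a ghost circle.

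Sections \ref{setup}, \ref{flow} and \ref{classical} contain standard material, with proofs included to keep the paper self-contained. Rational approximation occurs only there, in the classical construction of one minimizer. In Section \ref{ghost} we state the extension result, Theorem \ref{extension}, and deduce the theorem of Mramor and Rink, Theorem \ref{main}. The argument just outlined is carried out in Section \ref{gaps}. Section \ref{convergence}, on which nothing else depends, proves the compactness theorem of \cite{MR} without a Harnack inequality.

Several ingredients have earlier sources. The existence of a stationary point or a monotone orbit between two ordered equilibria is an instance of the trichotomy of Dancer and Hess \cite{DH}, whose general proof uses the fixed point index; see also Matano \cite{Matano}. We prove the case that we need directly from the gradient structure. Its last step, which obtains an entire monotone orbit from subsolutions near an equilibrium, is the usual one in that theory. Our maximal set plays the role of Gol\'e's skeleton. The summability of gaps goes back to Moser \cite{Moser}, and the renormalized action is the one of \cite[Section 10]{MR}, where it is used to study a ghost circle that has already been constructed. The contribution of this paper is to construct the circle itself from these elementary facts.

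\section{Problem setup}\label{setup}

We give $\R^{\Z^d}$ the topology of pointwise convergence. We write $x\le y$ if $x_i\le y_i$ for all $i$, $x<y$ if in addition $x\ne y$, and $x\ll y$ if $x_i<y_i$ for all $i$. A set of configurations is \emph{ordered} if any two of its elements are comparable for $\le$, and \emph{strictly ordered} if any two distinct elements are comparable for $\ll$. We put $[x,y]:=\{z \mid x\le z\le y\}$ and $\pi_0(x):=x_0$. The \emph{shifts} are the commuting, order-preserving maps
\[
(\tau_{k,l}x)_i:=x_{i+k}+l,\qquad (k,l)\in\Z^d\times\Z .
\]
The \emph{local potentials} $S_j:\R^{\Z^d}\to\R$, $j\in\Z^d$, satisfy the hypotheses of \cite{MR}:
\begin{itemize}
\item[{\bf A.}] For some finite $r$, each $S_j$ is a $C^2$ function of the $x_k$ with $\|k-j\|\le r$.
\item[{\bf B.}] $S_j(\tau_{k,l}x)=S_{j+k}(x)$ for all $j,k,l$.
\item[{\bf C.}] $S_j$ is bounded below, and $S_j(x)\to\infty$ as $|x_k-x_j|\to\infty$ if $\|k-j\|=1$.
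\item[{\bf D.}] $\p_{i,k}S_j\le0$ whenever $i\ne k$, and $\p_{i,k}S_i<0$ whenever $\|i-k\|=1$.
\item[{\bf E.}] The second derivatives $\p_{i,k}S_j$ are uniformly bounded.
\end{itemize}
The vector field $F=-\nabla W$ is defined by the finite sums
\[
F_i(x):=-\sum_{\|j-i\|\le r}\p_iS_j(x).
\]

\begin{definition}
A configuration $x$ is \emph{stationary} if $F(x)=0$. It is a \emph{global minimizer} if $\sum_j\big(S_j(x+v)-S_j(x)\big)\ge0$ for every finitely supported $v$. It is \emph{Birkhoff} if it is comparable with each of its shifts.
\end{definition}

\noindent Global minimizers are stationary. They form a closed, shift-invariant set, and so do the Birkhoff configurations. The next estimate is essentially Poincar\'e's.

\begin{lemma}[Rotation vector]\label{rotation}
For every Birkhoff configuration $x$ there is a unique $\omega\in\R^d$, called its rotation vector, such that
\begin{equation}\label{width}
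|x_i-x_0-\langle\omega,i\rangle|\le1\quad\text{for all } i\in\Z^d .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $i$, no integer lies strictly between two of the numbers $x_{j+i}-x_j$. Hence $f(i):=x_i-x_0$ satisfies $|f(i+j)-f(i)-f(j)|\le1$. The sequence $f(ni)+1$ is subadditive in $n$, so $\bar f(i):=\lim_n f(ni)/n$ exists. From $|f(ni)-nf(i)|\le n$ we get $|\bar f-f|\le1$. Replacing $i,j$ by $ni,nj$ shows that $\bar f$ is additive, so $\bar f=\langle\omega,\cdot\rangle$ for some $\omega$. Uniqueness is clear.
\end{proof}

\noindent Let $I_\omega$ be the group of shifts $\tau_{k,l}$ with $\langle\omega,k\rangle+l=0$. As in \cite{MR}, $\Bbar_\omega$ denotes the closed, shift-invariant set of Birkhoff configurations of rotation vector $\omega$ that are fixed by $I_\omega$.

\section{The gradient flow}\label{flow}

The flow is defined on the Banach space
\[
\X:=\Big\{x\in\R^{\Z^d}\ \Big|\ \|x\|_\X:=\sum_{i}2^{-\|i\|}|x_i|<\infty\Big\},
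\]
which contains all Birkhoff configurations by (\ref{width}). If $x,y\in\X$, then on $[x,y]$ the norm topology agrees with that of pointwise convergence, by dominated convergence. In particular $[x,y]$ is compact.

By A and E, there is an $M$ with $|\p_kF_i|\le M$ for all $i,k$, and
\begin{equation}\label{lip}
|F_i(x)-F_i(y)|\le M\sum_{\|m\|\le2r}|x_{i+m}-y_{i+m}| .
\end{equation}
By B, we have $F_i(\tau_{k,l}x)=F_{i+k}(x)$; in particular $F(0)$ is a constant configuration. Thus $F$ is a globally Lipschitz map from $\X$ to $\X$. It generates a continuous flow $\Psi_t$ on $\X$, defined for all $t\in\R$, that commutes with the shifts.

\begin{lemma}[Comparison principle]\label{comparison}
If $x<y$ in $\X$ and $t>0$, then $\Psi_tx\ll\Psi_ty$.
\end{lemma}

\begin{proof}
Put $G(x):=F(x)+Mx$. By D, each $G_i$ is nondecreasing in every variable and strictly increasing in $x_k$ when $\|k-i\|=1$. We have
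\begin{equation}\label{duhamel}
\Psi_tx=e^{-Mt}x+\int_0^te^{-M(t-s)}G(\Psi_sx)\,ds .
\end{equation}
The Picard iterates of this equation are nondecreasing functions of $x$, so $\Psi_tx\le\Psi_ty$ for all $t\ge0$. Suppose that $(\Psi_tx)_i=(\Psi_ty)_i$ for some $t>0$ and some $i$. By (\ref{duhamel}), the continuous nonnegative function $s\mapsto G_i(\Psi_sy)-G_i(\Psi_sx)$ vanishes on $[0,t]$. Taking $s=t$, we see that $\Psi_tx$ and $\Psi_ty$ agree at all neighbors of $i$. By induction they agree everywhere, which contradicts $x\ne y$.
\end{proof}

\section{Classical Aubry-Mather theory}\label{classical}

\begin{definition}
An \emph{Aubry-Mather set} is a set that is minimal under inclusion among the nonempty, closed, strictly ordered, shift-invariant sets of global minimizers.
\end{definition}

\noindent We need just one result of the classical theory \cite{Blank,KLR}. The proof below is the standard one, as in \cite[Section 4]{MR}. It is the only place where condition C is used.

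\begin{theorem}[Existence of minimizers]\label{minimizer}
For every $\omega\in\R^d$, the set $\Bbar_\omega$ contains a global minimizer.
\end{theorem}

\begin{proof}
First let $\omega\in\Q^d$, so that $P:=\{k\in\Z^d\mid\langle\omega,k\rangle\in\Z\}$ has finite index. For $n\ge1$, let $X_n\subset\X$ be the finite-dimensional affine space of those $x$ for which $x_i-\langle\omega,i\rangle$ is $nP$-periodic in $i$. The function $W_n:=\sum_{j\in\Z^d/nP}S_j$ on $X_n$ is shift-invariant. By C, a bound on $W_n$ bounds the differences between neighboring coordinates. As we may assume $x_0\in[0,1]$, the function $W_n$ attains its minimum. Its derivative along the indicator function of $i+nP$ is $-F_i$, so its minimizers are stationary.

For $x,y\in X_n$, write $m:=\min\{x,y\}$, $a:=x-m$ and $b:=y-m$. Then $a,b\ge0$ have disjoint supports, so D gives $\p_s\p_tW_n(m+sa+tb)\le0$. Integration over $[0,1]^2$ yields
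\[
W_n(\min\{x,y\})+W_n(\max\{x,y\})\le W_n(x)+W_n(y).
\]
If $x$ and $y$ minimize $W_n$, then so does $m$, and Lemma \ref{comparison} gives $m=x$ or $m\ll x$. In either case $x$ and $y$ are comparable. In particular each minimizer $x$ is Birkhoff. For $\tau\in I_\omega$ we have $\tau^nx=x$, which excludes $\tau x>x$ and $\tau x<x$. So $x\in X_1\cap\Bbar_\omega$. Since $W_n=n^dW_1$ on $X_1$, it follows that a minimizer $x$ of $W_1$ minimizes every $W_n$. If $v$ has finite support, $n$ is large and $\tilde v$ is the sum of the $nP$-translates of $v$, then
\[
\sum_{j\in\Z^d}\big(S_j(x+v)-S_j(x)\big)=W_n(x+\tilde v)-W_n(x)\ge0 .
\]
Hence $x$ is a global minimizer.

Now let $\omega$ be arbitrary. The condition $I_\omega\subset I_{\omega'}$ is a system of linear equations for $\omega'$ with integer coefficients, so it has rational solutions $\omega_n\to\omega$. Choose global minimizers $x^n\in\Bbar_{\omega_n}$ with $x^n_0\in[0,1]$. By (\ref{width}), a subsequence converges pointwise, and the limit is a global minimizer in $\Bbar_\omega$.
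\end{proof}

\section{Ghost circles}\label{ghost}

\begin{definition}
An \emph{invariant chain} is a nonempty ordered set $\Gamma\subset\X$ that is shift-invariant and satisfies $\Psi_t\Gamma=\Gamma$ for all $t\in\R$. A \emph{ghost circle} is an invariant chain that is closed, connected and strictly ordered.
\end{definition}

\noindent This notion of ghost circle is that of \cite[Definition 7.1]{MR}. Every nonempty, ordered, shift-invariant set of stationary configurations is an invariant chain. The elements of an invariant chain $\Gamma$ are Birkhoff. For $x,z\in\Gamma$ and $n\in\N$, comparison of $z$ with $x\pm n\in\Gamma$ shows that
\begin{equation}\label{trap}
|z_0-x_0|<n\quad\Longrightarrow\quad z\in[x-n,x+n].
\end{equation}
In particular, all elements of $\Gamma$ have the same rotation vector.

\begin{lemma}\label{chains}
An invariant chain $\Gamma$ is strictly ordered, and its closure is an invariant chain. If $\Gamma$ is closed, then $\pi_0$ maps it homeomorphically onto a closed subset of $\R$. Thus a closed invariant chain is a ghost circle if and only if $\pi_0(\Gamma)=\R$.
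\end{lemma}

\begin{proof}
If $x\ne y$ lie in $\Gamma$, then $\Psi_{-1}x$ and $\Psi_{-1}y$ are distinct and comparable, so $x\ll y$ or $y\ll x$ by Lemma \ref{comparison}. By (\ref{trap}), a pointwise convergent sequence in $\Gamma$ converges in $\X$. Comparability and invariance therefore pass to the closure. If $\Gamma$ is closed, then $\pi_0|_\Gamma$ is continuous, injective by the strict ordering, and proper by (\ref{trap}). So it is a homeomorphism onto a closed set. This set is invariant under integer translations, so it is connected only when it is $\R$.
\end{proof}

\noindent The following theorem will be proved in Section \ref{gaps}.

\begin{theorem}[Extension]\label{extension}
Every invariant chain $\Gamma_0$ is contained in a ghost circle $\Gamma$. One can choose $\Gamma$ so that every shift that fixes $\Gamma_0$ pointwise also fixes $\Gamma$ pointwise.
\end{theorem}

\noindent Let us first see how it implies the main theorem of \cite{MR}.

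\begin{theorem}[Existence of ghost circles]\label{main}
Let the local potentials satisfy A--E.
\begin{itemize}
\item[{\bf 1.}] Every Aubry-Mather set is contained in a ghost circle. If the set lies in $\Bbar_\omega$, then the ghost circle can be chosen in $\Bbar_\omega$.
\item[{\bf 2.}] For every $\omega\in\R^d$, rational or not, there is a ghost circle $\Gamma_\omega\subset\Bbar_\omega$ that contains a global minimizer and an Aubry-Mather set of rotation vector $\omega$. The minimizer may be any prescribed one in $\Bbar_\omega$.
\end{itemize}
\end{theorem}

\begin{proof}
An Aubry-Mather set is an invariant chain, so part 1 is a case of Theorem \ref{extension}. For part 2, let $x\in\Bbar_\omega$ be a global minimizer; one exists by Theorem \ref{minimizer}. Its shifts form an invariant chain that is fixed pointwise by $I_\omega$, and Theorem \ref{extension} extends this chain to a ghost circle $\Gamma_\omega\subset\Bbar_\omega$. The closure of the set of shifts of $x$ lies in $\Gamma_\omega$ and consists of global minimizers. Each of its nonempty, closed, shift-invariant subsets meets the compact set $[x,x+1]$. So there is a minimal such subset, which is an Aubry-Mather set. (It is denoted $\mathcal{M}(x)$ in \cite{MR}.)
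\end{proof}

\section{Monotone orbits in gaps}\label{gaps}

Let $\Gamma$ be a closed invariant chain. A \emph{gap} of $\Gamma$ is an order interval $[x,y]$ with $x\ll y$ and $\Gamma\cap[x,y]=\{x,y\}$. By Lemma \ref{chains}, the gaps correspond to the components $(x_0,y_0)$ of $\R\setminus\pi_0(\Gamma)$. Of two different gaps, one lies below the other. The shifts are order-preserving bijections of $\Gamma$, so they permute the gaps.

We fix a gap $[x,y]$ and denote by $J$ the group of shifts that map it to itself, or equivalently, that fix $x$. Put
\[
H:=\{k\in\Z^d\mid\tau_{k,l}\in J\text{ for some }l\},\qquad
Q:=\{z\in[x,y]\mid\tau z=z\text{ for all }\tau\in J\}.
\]
The set $Q$ is compact and convex, contains $x$ and $y$, and is closed under pointwise suprema and infima.

The endpoints $x$ and $y$ are stationary. Indeed, the continuous function $t\mapsto(\Psi_tx)_0$ cannot enter $(x_0,y_0)$, so $\Psi_tx\le x$ for all $t\in\R$. Every coordinate of $\Psi_tx$ thus has a maximum at $t=0$, whence $F(x)=0$. Likewise $F(y)=0$. By Lemma \ref{comparison}, it follows that $\Psi_tQ\subset Q$ for $t\ge0$.

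\subsection{A Lyapunov function}

For $z\in Q$, the quantities $z_j-x_j$, $S_j(z)$, $F_j(z)$ and $\p_{j+m}S_j(z)$ are $H$-periodic in $j$. It therefore makes sense to sum them over $\Z^d/H$.

\begin{lemma}[Renormalized action]\label{lyapunov}
The series
\[
E(z):=\sum_{j\in\Z^d/H}\big(S_j(z)-S_j(x)\big)
\]
defines a continuous function on $Q$. Along any orbit $u(t)$ in $Q$,
\[
\frac{d}{dt}E(u(t))=-\sum_{i\in\Z^d/H}F_i(u(t))^2 .
\]
\end{lemma}

\begin{proof}
For each $j$, choose $l_j\in\Z$ with $x_0\le x_j+l_j<x_0+1$. Then the gap $\tau_{j,l_j}[x,y]$ is contained in $[x,x+1]$, and indices that differ modulo $H$ give different gaps. The intervals $(x_j+l_j,\,y_j+l_j)$, $j\in\Z^d/H$, are therefore disjoint subsets of $[x_0,x_0+1]$. So $\sum_{j\in\Z^d/H}(y_j-x_j)\le1$, and the numbers
\[
g_j:=\sum_{\|m\|\le3r}(y_{j+m}-x_{j+m})
\]
are summable over $\Z^d/H$.

Let $z\in Q$ and $\|m\|\le r$. We have $\p_{j+m}S_j(z)=(\p_mS_0)(\tau_{j,l_j}z)$, and $\tau_{j,l_j}z$ lies in the compact set $[x,x+1]$. Hence these derivatives are bounded by a constant $c$ independent of $j$, $m$ and $z$. The mean value theorem, and (\ref{lip}) together with $F(x)=0$, now give
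\[
|S_j(z)-S_j(x)|\le c\,g_j,\qquad |\p_{j+m}S_j(z)\,F_{j+m}(z)|\le cM g_j .
\]
So the series for $E$ and its termwise derivative along an orbit converge absolutely and uniformly. Substituting $i=j+m$, we find
\begin{align*}
\frac{d}{dt}E(u)&=\sum_{\|m\|\le r}\ \sum_{j\in\Z^d/H}\p_{j+m}S_j(u)\,F_{j+m}(u)\\
&=\sum_{i\in\Z^d/H}F_i(u)\sum_{\|m\|\le r}\p_iS_{i-m}(u)=-\sum_{i\in\Z^d/H}F_i(u)^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Filling the gap}

\begin{proposition}[Monotone orbit]\label{orbit}
There is a $z\in Q\setminus\{x,y\}$ whose entire orbit $\{\Psi_tz\mid t\in\R\}$ is an ordered subset of $Q$.
\end{proposition}

\begin{proof}
Fix $\xi\in(x_0,y_0)$ and let $\Sigma:=\{z\mid z_0=\xi\}$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $K\subset Q$ is compact and forward invariant, and $\Psi_NK$ meets $\Sigma$ for every $N\in\N$, then some point of $\Sigma$ has its entire orbit in $K$.
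\end{itemize}
Indeed, the nonempty compact sets $\Sigma\cap\Psi_NK$ decrease with $N$, and any common point will do.

Each $\Psi_NQ$ is connected and contains $x$ and $y$, so it meets $\Sigma$. By $(*)$, there is an entire orbit $u(t)$ in $Q$ with $u(0)\in\Sigma$. Its $\alpha$-limit set is a nonempty, connected, invariant subset of $Q$. The monotone function $E(u(t))$ has a limit as $t\to-\infty$, so $E$ is constant on the $\alpha$-limit set. By Lemma \ref{lyapunov}, this set consists of stationary points. If one of them differs from $x$ and $y$, we take it as $z$. Otherwise, by connectedness, $u(t)$ tends to $x$ or to $y$ as $t\to-\infty$. We treat the first case; for the second, reverse the inequalities and replace suprema by infima.

Consider
\[
K:=\{z\in Q\mid\Psi_sz\ge z\text{ for all }s\ge0\},\qquad v^n:=\sup_{t\le-n}u(t)\in Q .
\]
The set $K$ is compact, and forward invariant by Lemma \ref{comparison}. For $s\ge0$ and $t\le-n$, the same lemma gives $\Psi_sv^n\ge\Psi_su(t-s)=u(t)$. Taking the supremum over $t$ shows that $v^n\in K$. Moreover,
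\[
\lim_{n\to\infty}v^n=x\qquad\text{and}\qquad\Psi_nv^n\ge\Psi_nu(-n)=u(0).
\]
Given $N$, we have $\Psi_Nv^n\to x$, so for large $n>N$,
\[
(\Psi_Nv^n)_0<\xi\le(\Psi_nv^n)_0 .
\]
Hence $\Psi_sv^n\in\Sigma$ for some $s\ge N$, and so $\Psi_NK$ meets $\Sigma$. By $(*)$, some $z\in\Sigma$ has its entire orbit in $K$. By the definition of $K$, this orbit is nondecreasing in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Let $I$ be the group of shifts that fix $\Gamma_0$ pointwise. Consider the invariant chains that contain $\Gamma_0$ and are fixed pointwise by $I$. This class is closed under nested unions, so it has a maximal element $\Gamma$ by Zorn's lemma. By Lemma \ref{chains} and maximality, $\Gamma$ is closed. It remains to show that $\Gamma$ has no gaps.

Suppose that $[x,y]$ is a gap, and let $O\subset Q$ be the orbit given by Proposition \ref{orbit}. The set
\[
\Gamma':=\Gamma\cup\bigcup_{k,l}\tau_{k,l}O
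\]
is invariant under the shifts and the flow. It is fixed pointwise by $I$, because $I\subset J$. It is also ordered. Indeed, each translate $\tau O$ is ordered and lies in the gap $\tau[x,y]$, so its elements are comparable with those of $\Gamma$ and with those of any other gap. If two translates $\tau O$ and $\tau'O$ lie in the same gap, then $\tau^{-1}\tau'\in J$, so they coincide. Since $O\not\subset\Gamma$, the chain $\Gamma'$ contradicts the maximality of $\Gamma$.
\end{proof}

\section{Convergence of ghost circles}\label{convergence}

We finish with the compactness theorem \cite[Theorem 9.2]{MR}. In \cite{MR}, the gradients of the potentials are assumed to converge in $C^1$, and for the last assertion the potentials themselves are assumed to converge. Uniform convergence of the gradients is enough. The reason that no Harnack inequality is required is that, by Lemma \ref{chains}, an invariant limit set is automatically strictly ordered.

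For a ghost circle $\Gamma_n$ and $\xi\in\R$, let $x^n(\xi)$ be its unique element with $\pi_0(x^n(\xi))=\xi$. We say that $\Gamma_n\to\Gamma_\infty$ if $x^n(\xi)\to x^\infty(\xi)$ pointwise for every $\xi$.

\begin{theorem}[Compactness]\label{compactness}
For $n\in\N\cup\{\infty\}$, let $S^n_j$ be local potentials satisfying A--E with a common range $r$, and assume that $\p_iS^n_0\to\p_iS^\infty_0$ uniformly for each $i$. For $n\in\N$, let $\Gamma_n$ be a ghost circle for the $S_j^n$ with rotation vector $\omega_n$, where $\omega_n\to\omega_\infty$. Then a subsequence of the $\Gamma_n$ converges to a ghost circle $\Gamma_\infty$ for the $S_j^\infty$ with rotation vector $\omega_\infty$. If every $\Gamma_n$ contains a global minimizer, then so does $\Gamma_\infty$.
\end{theorem}

\begin{proof}
We take a Kuratowski limit. Fix a countable base of the metrizable space $\R^{\Z^d}$. After passing to a diagonal subsequence, each basic open set either meets $\Gamma_n$ for all large $n$ or misses $\Gamma_n$ for all large $n$. Let $\Gamma_\infty$ be the complement of the union of the sets of the second kind. Then $\Gamma_\infty$ is closed, each of its points is the limit of a sequence $z^n\in\Gamma_n$, and it contains all accumulation points of such sequences. In particular it is ordered and shift-invariant, and its elements satisfy (\ref{width}) with $\omega_\infty$. By (\ref{width}), each sequence $x^n(\xi)$ lies in a compact set, so $\pi_0(\Gamma_\infty)=\R$.

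Let $z^n\in\Gamma_n$ converge pointwise to $z$. By (\ref{width}) and dominated convergence, $z^n\to z$ in $\X$. By A and B, the numbers $\varepsilon_n:=\sup_{\X}\|F^n-F^\infty\|_\X$ tend to zero. If $L$ is a Lipschitz constant for $F^\infty$, then Gronwall's inequality gives, for every $t\in\R$,
\[
\|\Psi^n_tz^n-\Psi^\infty_tz\|_\X\le e^{L|t|}\big(\|z^n-z\|_\X+|t|\,\varepsilon_n\big)\to0 .
\]
Hence $\Psi^\infty_tz\in\Gamma_\infty$. So $\Gamma_\infty$ is a closed invariant chain, and it is a ghost circle by Lemma \ref{chains}. The only possible accumulation point of $x^n(\xi)$ is then $x^\infty(\xi)$, which proves that $\Gamma_n\to\Gamma_\infty$.

Finally, let $z^n\in\Gamma_n$ be global minimizers, shifted so that $z^n_0\in[0,1]$. Along a subsequence, $z^n\to z\in\Gamma_\infty$. For finitely supported $v$, we can pass to the limit in
\[
0\le\sum_j\big(S^n_j(z^n+v)-S^n_j(z^n)\big)=-\int_0^1\sum_iF^n_i(z^n+sv)\,v_i\,ds .
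\]
This shows that $z$ is a global minimizer for the $S^\infty_j$.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{Angenent}
S.~B. Angenent, \emph{The periodic orbits of an area preserving twist map}, Comm. Math. Phys. \textbf{115} (1988), 353--374.

\bibitem{Blank}
M.~L. Blank, \emph{Metric properties of minimal solutions of discrete periodical variational problems}, Nonlinearity \textbf{2} (1989), 1--22.

\bibitem{DH}
E.~N. Dancer and P. Hess, \emph{Stability of fixed points for order-preserving discrete-time dynamical systems}, J. Reine Angew. Math. \textbf{419} (1991), 125--139.

\bibitem{Gole92}
C. Gol\'e, \emph{Ghost circles for twist maps}, J. Differential Equations \textbf{97} (1992), 140--173.

\bibitem{Gole01}
C. Gol\'e, \emph{Symplectic twist maps: global variational techniques}, World Scientific, 2001.

\bibitem{KLR}
H. Koch, R. de la Llave and C. Radin, \emph{Aubry-Mather theory for functions on lattices}, Discrete Contin. Dynam. Systems \textbf{3} (1997), 135--151.

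\bibitem{Matano}
H. Matano, \emph{Existence of nontrivial unstable sets for equilibriums of strongly order-preserving systems}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1984), 645--673.

\bibitem{Moser}
J. Moser, \emph{Minimal solutions of variational problems on a torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{3} (1986), 229--272.

\bibitem{MR}
B. Mramor and B. Rink, \emph{Ghost circles in lattice Aubry-Mather theory}, J. Differential Equations \textbf{252} (2012), 3163--3208. Numbering refers to arXiv:1111.5963.

\bibitem{Qin}
W.-X. Qin, \emph{Existence of dynamical hull functions with two variables for the ac-driven Frenkel-Kontorova model}, J. Differential Equations \textbf{255} (2013), 3472--3490.

\bibitem{QW}
W.-X. Qin and Y.-N. Wang, \emph{Invariant circles and depinning transition}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 761--787.

\bibitem{RS}
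B. Rabar and S. Slijep\v{c}evi\'c, \emph{The transport speed and optimal work in pulsating Frenkel-Kontorova models}, arXiv:1512.04345.

\end{thebibliography}
\end{small}

\end{document}
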